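\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\p{\partial} \def\ol{\overline} \def\m{\mathbb} \def\O{\Omega}
\def\eps{\epsilon} \def\wt{\widetilde} \def\G{\Gamma_{1}}
\def\be{\begin{equation}} \def\ee{\end{equation}}

\title{Sharp asymptotics for the blow-up time of the heat equation with local nonlinear boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the asymptotic size of the blow-up time $T^{*}$ for $u_t=\Delta u$ in a bounded Lipschitz domain $\O\subset\m{R}^{N}$ ($N\geq2$), when $\p u/\p n=u^{q}$ ($q>1$) on a Borel set $\G\subseteq\p\O$ and the remaining boundary is insulated. As $|\G|\to0^{+}$, Yang and Zhou bounded $T^{*}$ from above by a multiple of $|\G|^{-1}$, and from below by a multiple of $|\G|^{-1/(N-1)}$ if $N\geq3$ and of $|\G|^{-1}/\ln(|\G|^{-1})$ if $N=2$. We close this gap in every dimension: $|\G|\,T^{*}\to|\O|\,m_0^{1-q}/(q-1)$, where $m_0$ is the mean of the initial data. We also find the next term, which is logarithmic and involves the Neumann Green's function, with an error estimate uniform in $\G$, $q$ and the initial data. In $C^{2}$ domains this gives the best lower bound in terms of $|\G|$ up to second order, and round patches attain it. Finally, we compute the limit of $(q-1)T^{*}$ as $q\to1^{+}$. No convexity is assumed.
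\end{abstract}

\section{Introduction}
\subsection{Problem and Results}
Let $\O\subset\m{R}^{N}$ ($N\geq2$) be a bounded connected open set with Lipschitz boundary. Let $\G\subseteq\p\O$ be a Borel set of surface area $|\G|>0$, and put $\Gamma_2=\p\O\setminus\G$. We consider
\be\label{Prob}
\left\{\begin{array}{lll}
u_{t}=\Delta u &\text{in}& \O\times (0,T],\\
\p u/\p n=u^{q} &\text{on}& \G\times (0,T],\\
\p u/\p n=0 &\text{on}& \Gamma_2\times (0,T],\\
u(\cdot,0)=u_0 &\text{in}& \O,
\end{array}\right.\ee
under the standing assumption
\be\label{assumption}
q>1,\quad u_0\in C(\ol{\O}),\quad u_0\geq0,\quad u_0\not\equiv0.\ee
Write $H(x,y,t)$ for the Neumann heat kernel of $\O$ and $P_t$ for its semigroup. By a solution we mean a nonnegative function, continuous up to the boundary and to $t=0$, such that
\be\label{rep}
u(x,t)=P_tu_0(x)+V[u^{q}](x,t),\qquad V[f](x,t)=\int_0^t\int_{\G}H(x,y,t-s)f(y,s)\,dS(y)\,ds.\ee
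There is a unique maximal solution. Its existence time $T^{*}$ is finite, and
$M(t)=\max_{\ol{\O}\times[0,t]}u$ tends to infinity as $t\nearrow T^{*}$ (Lemmas \ref{L:exist} and \ref{L:upper}). Yang and Zhou \cite{YZ16} introduced (\ref{Prob}) for $C^{2}$ domains, $C^{1}$ data and open sets $\G$ with $C^{1}$ edge. Their classical solution satisfies (\ref{rep}), see \cite{YZ19}, so in their setting it is the solution used here and has the same $T^{*}$.

The mean of a function $f$ over $\O$ is denoted by $\bar f$, and its mean over $\G$ by $\langle f\rangle$. We set
\[M_0=\max_{\ol{\O}}u_0,\qquad m_0=\bar u_0,\qquad a=\frac{|\G|}{|\O|},\]
and, as in \cite{YZ19},
\be\label{def Y}
Y=M_0^{q-1}\rho,\qquad\text{where}\quad
\rho=\begin{cases}|\G|^{1/(N-1)},&N\geq3,\\ |\G|\ln\big(1+|\G|^{-1}\big),&N=2.\end{cases}\ee
Unless indicated otherwise, the positive constants $C$, $C_i$, $c$ and those implied by $O(\cdot)$ depend on $N$ and $\O$ alone. The values of $C$ and $c$ may change between occurrences.

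For positive initial data, \cite{YZ16} gives
\be\label{old upper}
T^{*}\leq\frac{1}{(q-1)|\G|}\int_{\O}u_0^{1-q}\,dx.\ee
The main theorem of \cite{YZ1611} states that for convex $\O$ and $0\leq\alpha<\frac1{N-1}$,
\be\label{old convex}
T^{*}\geq\frac{C(N,\O,\alpha)}{(q-1)M_0^{q-1}|\G|^{\alpha}}
\bigg(\min\bigg\{1,\frac1{qM_0^{q-1}|\G|^{\alpha}}\bigg\}\bigg)^{\frac{1+(N-1)\alpha}{1-(N-1)\alpha}}.\ee
Yang and Zhou later sharpened this in \cite{YZ18} and removed the convexity in \cite{YZ19}. Their final estimate, which is the best one known to us, reads
\be\label{old best}
T^{*}\geq\frac{c}{(q-1)Y}\qquad\text{whenever $qY$ is sufficiently small.}\ee
The orders in (\ref{old upper}) and (\ref{old best}) as $|\G|\to0^{+}$ differ in every dimension. The problem of narrowing the gap was raised in \cite{YZ1611}, and the sharp order is recorded as open in \cite{YZ1910}.

Under the same type of hypothesis as in (\ref{old best}), we replace the inequality by an asymptotic formula. To state it, introduce the Neumann Green's function of $\O$ and the normalized energy of $\G$:
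\be\label{def E}
G(x,y)=\int_0^\infty\Big(H(x,y,t)-\frac1{|\O|}\Big)dt,\qquad
E=\frac1{|\G|}\int_{\G}\int_{\G}G(x,y)\,dS(x)\,dS(y).\ee
Lemma \ref{L:kernel} shows that $0<E\leq C\rho$.

\begin{theorem}\label{T:main}
There exist $Y_0\in(0,1)$ and $C$, depending only on $N$ and $\O$, such that if (\ref{assumption}) holds and $qY\leq Y_0$, then
\be\label{main}
T^{*}=\frac{|\O|}{(q-1)\,m_0^{q-1}\,|\G|}\bigg(1-q\,m_0^{q-1}E\,\ln\frac1{qY}+\mathcal{R}\bigg),\qquad|\mathcal{R}|\leq CqY.\ee
In particular,
\be\label{main lower}
T^{*}\geq\frac{|\O|}{2(q-1)\,m_0^{q-1}|\G|}\geq\frac{|\O|}{2(q-1)\,M_0^{q-1}|\G|}.\ee
\end{theorem}

\begin{remark}\label{R:asymp}
Since the error estimate is uniform, (\ref{main}) covers several limits at once.
\begin{itemize}
\item[(1)] Small patches. For fixed $q$ and $u_0$, uniformly in the shape and position of $\G$,
\be\label{limit}
\lim_{|\G|\to0^{+}}|\G|\,T^{*}=\frac{|\O|}{(q-1)\,m_0^{q-1}}.\ee
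\item[(2)] Small data. Fix $q$, $\G$ and $\phi$, and let $u_0=\lambda\phi$. Here $\G$ need not be small and may be all of $\p\O$. As $\lambda\to0^{+}$,
\[T^{*}=\frac{|\O|}{(q-1)|\G|}\,(\lambda\bar\phi)^{1-q}-\frac{q\,|\O|\,E}{|\G|}\,\ln\frac1\lambda+O_{q,\G,\phi}(1).\]
\end{itemize}
\end{remark}

The shape of $\G$ first appears in the second term of (\ref{main}). Maximizing that term gives, up to second order, the best lower bound that depends on $\G$ only through its area. We call $\p\O\cap B_r(x_0)$, with $x_0\in\p\O$, a \emph{round patch} of radius $r$. Put
\be\label{def g}
g(s)=\frac1\pi\ln_{+}\frac1s\quad(N=2),\qquad g(s)=\frac{2\,s^{2-N}}{(N-2)|\m{S}^{N-1}|}\quad(N\geq3).\ee
Let $\sigma_2=1/\pi$. For $N\geq3$ let $\sigma_N=\int_B\int_Bg(|\xi-\zeta|)\,d\xi\,d\zeta$, where $B\subset\m{R}^{N-1}$ is a ball of volume one. For instance, $\sigma_3=8/(3\pi^{3/2})$.

\begin{theorem}\label{T:shape}
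Let $\p\O$ be $C^{2}$, and fix $q$ and $u_0$ as in (\ref{assumption}). Then, as $\eps\to0^{+}$,
\be\label{shape}
\inf_{|\G|=\eps}T^{*}=\frac{|\O|}{(q-1)\,\eps}\Big(m_0^{1-q}-\big(q\,\sigma_N+o(1)\big)\,\rho\ln\frac1\rho\Big),\ee
where $\rho$ is given by (\ref{def Y}) with $|\G|=\eps$. The blow-up time for a round patch of area $\eps$ has the same expansion.
\end{theorem}

The last two theorems require no smallness of $qY$. For $\beta>0$, define the principal Robin eigenvalue
\be\label{def Lambda}
\Lambda(\beta)=\sup\Big\{\beta\int_{\G}\varphi^{2}\,dS-\int_{\O}|\nabla\varphi|^{2}\,dx:\ \varphi\in H^{1}(\O),\ \|\varphi\|_{L^{2}(\O)}=1\Big\}.\ee
It is finite by the trace inequality and nondecreasing in $\beta$. A constant test function gives $\Lambda(\beta)\geq a\beta$.

\begin{theorem}\label{T:q}
Fix $\G$, and fix $u_0$ as in (\ref{assumption}). Then
\be\label{q limit}
\lim_{q\to1^{+}}(q-1)\,T^{*}=\int_1^\infty\frac{d\beta}{\beta\,\Lambda(\beta)}.\ee
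In particular, the limit is independent of $u_0$.
\end{theorem}

\begin{theorem}\label{T:range}
Assume (\ref{assumption}) and let $k(t)=\sup_{x\in\ol{\O}}V[1](x,t)$.
\begin{itemize}
\item[(a)] If $15\,qM_0^{q-1}k(t)\leq1$, then $T^{*}\geq\frac q{q-1}\,t$. Consequently, (\ref{old convex}) holds in every bounded Lipschitz domain.
\item[(b)] There exist $r_0,Y_1>0$, depending only on $N$ and $\O$, with the following property. If $\G$ is a round patch of radius $r\leq r_0$, $u_0\equiv M_0$ and $qY\geq Y_1$, then
\be\label{collapse}
T^{*}\leq\frac{C}{(q-1)M_0^{q-1}}.\ee
If in addition $N\geq3$, then $c\leq q(q-1)M_0^{2(q-1)}\,T^{*}\leq C$.
\end{itemize}
\end{theorem}

By (\ref{collapse}), the entire factor $|\G|^{-1}$ in (\ref{main lower}) can be lost once $qY$ exceeds a fixed constant. So the hypothesis $qY\leq Y_0$ is optimal for (\ref{main lower}), apart from the value of $Y_0$.

\subsection{Historical Works}
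\subsubsection{Blow-up caused by a nonlinear boundary flux}
When the nonlinear flux acts on the whole boundary, finite time blow-up goes back to Levine and Payne \cite{LP74} and Walter \cite{Wal75}; see also Hu and Yin \cite{HY94}. Rial and Rossi \cite{RR97} gave a short proof by means of a functional which, for the power law, is $\int_{\O}u^{1-q}\,dx$. The bound (\ref{old upper}) comes from applying their idea to (\ref{Prob}).

\subsubsection{Estimates for the blow-up time}
Payne and Schaefer \cite{PS09} obtained lower bounds in convex domains from differential inequalities. For large data and a flux on the whole boundary, the order $M_0^{-2(q-1)}$ is known; see Fern\'andez Bonder and Rossi \cite{FR01}, Ishige and Sato \cite{IS16}, and Hisa and Ishige \cite{HI19}. The dependence on $|\G|$ is the subject of \cite{YZ16,YZ1611,YZ18,YZ19}.

Two other lines of work are related to our approach. Under Neumann conditions, fast diffusion reduces a reaction-diffusion equation to an ODE for the spatial mean. This principle is due to Conway, Hoff and Smoller \cite{CHS78}, and Ishige and Yagisita \cite{IY05} studied blow-up for $u_t=D\Delta u+u^{p}$ with $D$ large. Also, corrections expressed through a Green's function are familiar from the asymptotics of eigenvalues under small localized perturbations; see Ward and Keller \cite{WK93}.

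\subsection{Comparison}
\subsubsection{Methods}
The papers \cite{YZ1611,YZ18,YZ19} follow the maximum $M(t)$ through a sequence of levels, using time steps of length at most one. We borrow from \cite{YZ19} the formula (\ref{rep}), and from \cite{YZ18,YZ19} the estimate $k(1)\leq C\rho$. The division into levels from \cite{YZ1611} is reused for Theorems \ref{T:q} and \ref{T:range}(a). Lemma \ref{L:upper} is a weighted form of the argument of \cite{RR97}, with the weight handled as in Picone's inequality.

The proof of Theorem \ref{T:main} follows the mean of $u$ instead of its maximum, and it uses the behaviour of $H$ for large time. We show that $u$ stays close to an explicit quasi-stationary profile during almost all of its life. This gives an ODE for the mean that is accurate enough to determine two terms of $T^{*}$.

\subsubsection{Results}
\begin{itemize}
\item[$\diamond$] As $|\G|\to0^{+}$, (\ref{main lower}) exceeds (\ref{old best}) by a factor of order $|\G|^{-(N-2)/(N-1)}$ if $N\geq3$, and $\ln(|\G|^{-1})$ if $N=2$. By Jensen's inequality, the constant in (\ref{limit}) is also smaller than the one in (\ref{old upper}) unless $u_0$ is constant.
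\item[$\diamond$] As $M_0\to0^{+}$, the order $M_0^{-(q-1)}$ was known \cite{YZ1611,YZ19}. Remark \ref{R:asymp}(2) determines $T^{*}$ up to a bounded error.
\item[$\diamond$] As $q\to1^{+}$, the order $(q-1)^{-1}$ was known \cite{YZ1611,YZ18}. Theorem \ref{T:q} gives the constant.
\end{itemize}

\subsection{Future Works}
\begin{itemize}
\item For round patches and constant data, the order of $T^{*}$ changes between $qY=Y_0$ and $qY=Y_1$. We have not shown that the change occurs at a single limiting value of $qY$.
\item Theorem \ref{T:shape} does not say where on $\p\O$ the most dangerous patch lies. This would require further terms of the expansion.
\end{itemize}

\subsection{Organization}
Section \ref{S:pre} contains the kernel estimates and an upper bound for $T^{*}$. Theorem \ref{T:main} is proved in Section \ref{S:main}, Theorem \ref{T:shape} in Section \ref{S:shape}, and Theorems \ref{T:q} and \ref{T:range} in Section \ref{S:range}. The appendix treats existence, comparison and the time-shifted form of (\ref{rep}).

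\section{Preliminary results}\label{S:pre}
We use the following known facts about a bounded connected Lipschitz domain; see \cite[Chapter 3]{GS11}, and also \cite[Theorem 3.2.9]{Dav89} for the upper bound. The kernel $H$ is continuous and strictly positive on $\ol{\O}\times\ol{\O}\times(0,\infty)$. It is symmetric in $(x,y)$, obeys the semigroup law, satisfies $\int_{\O}H(x,y,t)\,dy=1$, and
\be\label{gauss}
H(x,y,t)\leq Ct^{-N/2}e^{-c|x-y|^{2}/t},\qquad0<t\leq1.\ee
It follows that $P_tf\to f$ uniformly as $t\to0^{+}$ for each $f\in C(\ol{\O})$.

Let $3\gamma$ be the first positive Neumann eigenvalue of $-\Delta$ in $\O$, and set
\[\wt H=H-\frac1{|\O|},\qquad h(x,t)=\int_{\G}|\wt H(x,y,t)|\,dS(y),\qquad\psi(x)=\int_0^\infty\int_{\G}\wt H(x,y,t)\,dS(y)\,dt.\]
For $t\geq1$, $\wt H(x,y,t)$ is the $L^{2}$ product of $P_{t-1}\wt H(x,\cdot,\frac12)$ and $\wt H(y,\cdot,\frac12)$. Since $\wt H(x,\cdot,\frac12)$ is bounded and has mean zero,
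\be\label{gap}
|\wt H(x,y,t)|\leq Ce^{-3\gamma t},\qquad t\geq1.\ee
Therefore
\be\label{decay}
\|P_tf-\bar f\|_\infty\leq Ce^{-\gamma t}\|f-\bar f\|_{L^{1}}\quad(t\geq1),\qquad
\|P_tf-\bar f\|_\infty\leq Ce^{-\gamma t}\|f\|_\infty\quad(t\geq0).\ee

The first lemma shows that, after the mean is removed, a unit flux through $\G$ has an effect of size at most $C\rho$ for all time.

\begin{lemma}\label{L:kernel}
We have $a\leq C\rho$ and
\be\label{h bound}
\sup_{x\in\ol{\O}}\int_0^\infty e^{2\gamma t}h(x,t)\,dt\leq C\rho.\ee
Moreover, $k(t)\leq at+C\rho$ for all $t>0$, and $0<E=\langle\psi\rangle\leq C\rho$.
\end{lemma}
\begin{proof}
The first claim follows from $|\G|\leq|\p\O|$. Since $\p\O$ is Lipschitz, $|\p\O\cap B_r(x)|\leq Cr^{N-1}$ for all $x$ and $r$. Summing over dyadic annuli gives
\be\label{surface}
\int_{\p\O}e^{-c|x-y|^{2}/t}\,dS(y)\leq Ct^{(N-1)/2}.\ee
Hence, by (\ref{gauss}),
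\be\label{two bounds}
\int_{\G}H(x,y,t)\,dS(y)\leq C\min\big\{t^{-1/2},\,|\G|\,t^{-N/2}\big\},\qquad0<t\leq1.\ee
Integrate the first bound up to $t=\min\{1,|\G|^{2/(N-1)}\}$ and the second from there to $1$. This yields $k(1)\leq C\rho$. So the part of the integral in (\ref{h bound}) over $(0,1)$ is at most $C(k(1)+a)\leq C\rho$. By (\ref{gap}), the rest is at most $C|\G|\leq C\rho$. The bound on $k(t)$ follows on writing $H=|\O|^{-1}+\wt H$, and Fubini's theorem gives $E=\langle\psi\rangle\leq C\rho$.

Finally, the semigroup law gives
\[|\G|\,E=\int_0^\infty\int_{\O}\Big(\int_{\G}\wt H(\xi,y,t/2)\,dS(y)\Big)^{2}d\xi\,dt\geq0.\]
If this vanished, then $\int_{\G}P_tf\,dS=a\int_{\O}f\,dx$ for all $t>0$ and $f\in C(\ol{\O})$. For a nonzero $f\geq0$ with compact support in $\O$, this fails as $t\to0^{+}$.
\end{proof}

The second lemma bounds the remaining life of the solution in terms of $\mu(t)=\min_{\ol{\O}}u(\cdot,t)$. By (\ref{shift}), $\mu$ is nondecreasing, and $\mu(t)>0$ for $t>0$.

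\begin{lemma}\label{L:upper}
If $0\leq t<T^{*}$ and $\mu(t)>0$, then
\be\label{upper}
T^{*}-t\leq\frac{q}{(q-1)\,\Lambda\big(q\mu^{q-1}(t)\big)}\leq\frac1{(q-1)\,a\,\mu^{q-1}(t)}.\ee
In particular, $T^{*}<\infty$.
\end{lemma}
\begin{proof}
By (\ref{shift}) we may take $t=0$. Write $\mu=\mu(0)$ and $\beta=q\mu^{q-1}$, and fix $T<T^{*}$. For $\delta>0$ put $v(\cdot,t)=P_\delta u(\cdot,t)$. Then $\mu\leq v\leq M(T)$ for $t\leq T$, and
\[v(\cdot,t)=P_{t+\delta}u_0+\int_0^tP_{t-s}f_\delta(\cdot,s)\,ds,\qquad f_\delta(x,s)=\int_{\G}H(x,y,\delta)\,u^{q}(y,s)\,dS(y).\]
Since $f_\delta=P_{\delta/2}f_{\delta/2}$, it is continuous in time with values in the domain $\mathcal D$ of the Neumann Laplacian on $L^{2}(\O)$. Thus $v\in C^{1}([0,T];L^{2})\cap C([0,T];\mathcal D)$ and $v_t=\Delta v+f_\delta$. For $\varphi\in C^{1}(\ol{\O})$ with $\|\varphi\|_{L^{2}}=1$,
\begin{align*}
\frac1{q-1}\frac d{dt}\int_{\O}v^{1-q}\varphi^{2}\,dx
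&=\int_{\O}\big(2v^{-q}\varphi\,\nabla v\cdot\nabla\varphi-qv^{-q-1}\varphi^{2}|\nabla v|^{2}\big)dx-\int_{\O}f_\delta\,v^{-q}\varphi^{2}\,dx\\
&\leq\frac1q\int_{\O}v^{1-q}|\nabla\varphi|^{2}\,dx-\int_{\G}u^{q}\,P_\delta(v^{-q}\varphi^{2})\,dS.
\end{align*}
Here $v^{1-q}/q\leq1/\beta$. As $\delta\to0^{+}$, $P_\delta(v^{-q}\varphi^{2})\to u^{-q}\varphi^{2}$ uniformly on $\ol{\O}\times[0,T]$. Integrating over $[0,T]$ and passing to the limit, we obtain
\[T\Big(\beta\int_{\G}\varphi^{2}\,dS-\int_{\O}|\nabla\varphi|^{2}\,dx\Big)\leq\frac{\beta\mu^{1-q}}{q-1}=\frac q{q-1}.\]
Since $C^{1}(\ol{\O})$ is dense in $H^{1}(\O)$, the first inequality in (\ref{upper}) follows. The second comes from $\Lambda(\beta)\geq a\beta$.
\end{proof}

\section{Asymptotic formula for the blow-up time}\label{S:main}
\subsection{Main idea}
Let $m(t)$ be the mean of $u(\cdot,t)$ over $\O$. Integrating (\ref{rep}) gives
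\be\label{mass}
m(t)=m_0+\frac1{|\O|}\int_0^t\int_{\G}u^{q}\,dS\,ds,\qquad\text{so}\quad m'=a\langle u^{q}\rangle.\ee
An argument with unit time steps allows the maximum to rise by $C\rho M^{q}$ in every step, and this leads to (\ref{old best}). The estimate $k(t)\leq at+C\rho$ shows that a rise of this size does not accumulate. It is a local excess near $\G$, while the lasting growth has the smaller rate $aM^{q}$.

More precisely, one expects $u\approx m+m^{q}\psi$ as long as $q\rho m^{q-1}$ is small. Then (\ref{mass}) becomes
\[m'\approx a\,m^{q}\big(1+qE\,m^{q-1}\big).\]
Integrating until $q\rho m^{q-1}$ reaches a small constant produces the two terms of (\ref{main}), and Lemma \ref{L:upper} shows that the time left afterwards is within the error. The proof below justifies these approximations. Since $u_0$ may be far from constant, we first let a fixed time $t_0$ pass. This initial period is handled by Lemma \ref{L:layer}, which is proved after the theorem.

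\subsection{Proof of Theorem \ref{T:main}}
\begin{proof}[{\bf Proof of Theorem \ref{T:main}}]
Set
\[b=\frac{(q-1)a}{q\rho},\quad\kappa=\frac E\rho,\quad z_0=q\rho\,m_0^{q-1},\quad D=\Big(\frac{M_0}{m_0}\Big)^{q-1},\quad\eta=\min\Big\{1,\frac{M_0}{m_0}-1\Big\}.\]
Then $0<b,\kappa\leq C$ by Lemma \ref{L:kernel}. Also $D\geq1$, $Dz_0=qY$ and $bz_0=(q-1)am_0^{q-1}$. Thus (\ref{main}) is equivalent to
\be\label{goal}
bT^{*}=\frac1{z_0}+\kappa\ln(qY)+O(D).\ee

{\bf Step 0. Restarting at time $t_0$.} Let $t_0=t_0(N,\O)<T^{*}$ be given by Lemma \ref{L:layer}. For $0\leq t<T^{*}-t_0$ put $v(x,t)=u(x,t_0+t)$, so that $\bar v(t)=m(t_0+t)$ is increasing, and define
\[z(t)=q\rho\,\bar v^{\,q-1}(t),\qquad\omega(t)=\Big\|\frac{v(\cdot,t)}{\bar v(t)}-1\Big\|_\infty,\qquad F(t)=\Big\langle\Big(\frac{v(\cdot,t)}{\bar v(t)}\Big)^{q}\Big\rangle.\]
Lemma \ref{L:layer} gives
\be\label{start}
z_0\leq z(0)\leq e^{CqY}z_0,\qquad\|P_tv(\cdot,0)-\bar v(0)\|_\infty\leq\theta\,\bar v(0)\,e^{-\gamma t}\quad(t\geq0),\ee
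where $\theta=\eta/8+CY$. For small $Y_0$ we have $\theta\leq1/4$. Let $R=e^{q\theta}$. Since $\ln(M_0/m_0)\geq\eta/2$,
\[3q\theta\leq\tfrac38(q-1)\eta+C\leq\ln D+C.\]
Consequently,
\be\label{R bound}
R^{3}\leq CD,\qquad Rz(0)\leq CqY.\ee
We will choose a small number $z_*=z_*(N,\O)\in(0,1]$. The constants up to and including (\ref{ode}) do not depend on it. Once $z_*$ is fixed, (\ref{R bound}) allows us to choose $Y_0$ so that $Rz(0)\leq z_*$.

By (\ref{mass}),
\be\label{z eq}
z'=bz^{2}F,\qquad q\,\frac{\bar v'}{\bar v}=\frac a\rho\,zF.\ee
Subtracting the mean from (\ref{shift}) gives
\be\label{split}
v(x,t)-\bar v(t)=P_tv(\cdot,0)(x)-\bar v(0)+w(x,t),\qquad w(x,t)=\int_0^t\int_{\G}\wt H(x,y,t-s)\,v^{q}(y,s)\,dS(y)\,ds.\ee

{\bf Step 1. The solution stays close to its mean until $z=z_*$.} Let $\mathcal I$ be the set of all $t\in[0,T^{*}-t_0)$ such that
\be\label{boot}
z(s)\leq z_*\quad\text{and}\quad q\omega(s)\leq q\theta e^{-\gamma s}+1\qquad\text{for all }s\in[0,t].\ee
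This is a relatively closed interval containing $0$. By convexity, $R^{\lambda}\leq1+\lambda R$ for $0\leq\lambda\leq1$. Hence, on $\mathcal I$,
\be\label{power}
(v/\bar v)^{q}\leq e^{q\omega}\leq e\,(1+Re^{-\gamma t}).\ee
Consider $Z(t)=Re^{-\gamma t}z(t)$. By (\ref{z eq}) and (\ref{power}),
\[Z'/Z=bzF-\gamma\leq eb\,(z_*+Z)-\gamma.\]
Since $b\leq C$, we can take $z_*$ so small that $2ebz_*<\gamma$. Then $Z'<0$ whenever $Z=z_*$. As $Z(0)\leq z_*$, we conclude that $Z\leq z_*$ on $\mathcal I$.

Next, (\ref{power}), (\ref{h bound}) and the monotonicity of $\bar v$ imply
\[|w(x,t)|\leq e\,\bar v^{\,q}(t)\int_0^th(x,t-s)\big(1+Re^{-\gamma t}e^{\gamma(t-s)}\big)\,ds\leq C\rho\,\bar v^{\,q}(t)\,(1+Re^{-\gamma t}).\]
Inserting this and (\ref{start}) into (\ref{split}), we find that on $\mathcal I$,
\be\label{omega}
q\omega\leq q\theta e^{-\gamma t}+C_1(z+Z)\leq q\theta e^{-\gamma t}+\tfrac14,\ee
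provided $8C_1z_*\leq1$. In particular $\omega\leq1/2$. Together with $z\leq z_*$, this shows that $v$ is bounded on $\ol{\O}\times\mathcal I$. Since $u$ is unbounded near $T^{*}<\infty$, we have $\mathcal I=[0,\tau]$ with $t_0+\tau<T^{*}$. By (\ref{omega}), the second inequality in (\ref{boot}) is strict at $\tau$. Therefore $z(\tau)=z_*$.

{\bf Step 2. Expansion of the flux.} We claim that
\be\label{F exp}
|F(t)-1-\kappa z(t)|\leq C\big(z^{2}(t)+R^{3}e^{-\gamma t}\big),\qquad0\leq t\leq\tau.\ee
Since $q\theta\leq R$ and $z\leq1$, (\ref{omega}) gives $q\omega\leq C(z+Re^{-\gamma t})$. Combined with (\ref{power}), this yields
\be\label{errors}
q\omega\,e^{q\omega}\leq C(z+R^{2}e^{-\gamma t}),\qquad(q\omega)^{2}e^{q\omega}\leq C(z^{2}+R^{3}e^{-\gamma t}).\ee
For $\xi\geq-1$ we have $1+q\xi\leq(1+\xi)^{q}\leq e^{q\xi}$, and so
\be\label{taylor}
|(1+\xi)^{q}-1|\leq q|\xi|\,e^{q|\xi|},\qquad|(1+\xi)^{q}-1-q\xi|\leq(q\xi)^{2}e^{q|\xi|}.\ee
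Let $0\leq s\leq t\leq\tau$. By (\ref{z eq}) and (\ref{power}),
\[0\leq1-\frac{\bar v^{\,q}(s)}{\bar v^{\,q}(t)}\leq q\ln\frac{\bar v(t)}{\bar v(s)}\leq C(t-s)\big(z(t)+Re^{-\gamma s}\big).\]
Using also the first inequalities in (\ref{errors}) and (\ref{taylor}) at time $s$, we get
\begin{align*}
|v^{q}(y,s)-\bar v^{\,q}(t)|&\leq C\,\bar v^{\,q}(t)\,(1+t-s)\big(z(t)+R^{2}e^{-\gamma s}\big)\\
&\leq C\,\bar v^{\,q}(t)\,e^{2\gamma(t-s)}\big(z(t)+R^{2}e^{-\gamma t}\big).
\end{align*}
Therefore, by (\ref{h bound}),
\begin{align*}
|w(x,t)-\bar v^{\,q}(t)\psi(x)|&\leq\int_0^th(x,t-s)\,\|v^{q}(\cdot,s)-\bar v^{\,q}(t)\|_\infty\,ds+\bar v^{\,q}(t)\int_t^\infty h(x,s)\,ds\\
&\leq C\rho\,\bar v^{\,q}(t)\big(z(t)+R^{2}e^{-\gamma t}\big).
\end{align*}
Now average (\ref{split}) over $\G$ and multiply by $q/\bar v(t)$. In view of (\ref{start}) and $q\bar v^{\,q-1}\langle\psi\rangle=\kappa z$, the result is
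\[q\,\langle v/\bar v-1\rangle=\kappa z+O(z^{2}+R^{2}e^{-\gamma t}).\]
The second inequalities in (\ref{errors}) and (\ref{taylor}) now give (\ref{F exp}).

{\bf Step 3. Integration of the equation for $z$.} From (\ref{F exp}),
\[|(1-\kappa z)F-1|\leq C(z^{2}+R^{3}e^{-\gamma t}).\]
If $z_*$ is small enough, (\ref{F exp}) also gives $1\leq2F+CR^{3}e^{-\gamma t}$. Multiplying by $bz^{2}$ yields $bz^{2}\leq2z'+CR^{3}e^{-\gamma t}$. Hence, by (\ref{z eq}),
\be\label{ode}
\Big|\frac d{dt}\Big(\frac1z+\kappa\ln z\Big)+b\Big|=b\,|(1-\kappa z)F-1|\leq C\big(z'+R^{3}e^{-\gamma t}\big).\ee
We now fix $z_*$. Integrating (\ref{ode}) over $[0,\tau]$ and using $z(\tau)=z_*$, we obtain
\be\label{tau}
b\tau=\frac1{z(0)}+\kappa\ln z(0)+O(R^{3}).\ee

{\bf Step 4. The remaining time.} We have $\mu(t_0+\tau)\geq(1-\omega(\tau))\bar v(\tau)$ and $\omega(\tau)\leq1/2$. So Lemma \ref{L:upper} and (\ref{omega}) give
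\be\label{rest}
0<b\,(T^{*}-t_0-\tau)\leq\frac{(1-\omega(\tau))^{1-q}}{z_*}\leq\frac{e^{2q\omega(\tau)}}{z_*}\leq CR^{2}.\ee
Moreover $bt_0\leq C$, and (\ref{start}) implies
\[\Big|\frac1{z(0)}-\frac1{z_0}\Big|\leq\frac{CqY}{z_0}=CD,\qquad|\ln z(0)-\ln(qY)|\leq\ln D+C\leq CD.\]
Adding (\ref{tau}) and (\ref{rest}) and using $R^{3}\leq CD$ proves (\ref{goal}), and hence (\ref{main}).

Finally, $qm_0^{q-1}E\leq CqY$. After a further decrease of $Y_0$, the bracket in (\ref{main}) is at least $1/2$, which gives (\ref{main lower}).
\end{proof}

It remains to treat the initial period. The errors below are proportional to $m_0$ rather than $M_0$. This is what keeps Theorem \ref{T:main} uniform for concentrated initial data.

\begin{lemma}\label{L:layer}
Let $\eta=\min\{1,M_0/m_0-1\}$. There exist $t_0\geq1$, $c_0>0$ and $C$, depending only on $N$ and $\O$, such that $qY\leq c_0$ implies $T^{*}>t_0$,
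\be\label{layer mass}
m_0\leq m(t_0)\leq(1+CY)\,m_0,\ee
and
\be\label{layer osc}
\|P_tu(\cdot,t_0)-m(t_0)\|_\infty\leq\Big(\frac\eta8+CY\Big)m_0\,e^{-\gamma t},\qquad t\geq0.\ee
\end{lemma}
\begin{proof}
We have $\|u_0-m_0\|_{L^{1}}=2\int_{\O}(u_0-m_0)_{+}\,dx\leq2|\O|\eta m_0$. By (\ref{decay}) we can fix $t_0=t_0(N,\O)\geq1$ such that
\be\label{linear}
\|P_{t+t_0}u_0-m_0\|_\infty\leq\frac\eta8\,m_0\,e^{-\gamma t},\qquad t\geq0.\ee
Then $k(t_0)\leq C\rho$, and $H(x,y,t)\leq Ct^{-N/2}$ for $t\leq t_0$.

As long as $t\leq t_0$ and $M(t)\leq(1+1/q)M_0$, formula (\ref{rep}) gives
\[M(t)\leq M_0+eM_0^{q}\,k(t_0)\leq(1+CY)M_0\leq\Big(1+\frac1{2q}\Big)M_0,\]
provided $c_0$ is small. By continuity, $T^{*}>t_0$ and $M(t_0)\leq(1+1/q)M_0$. Thus
\be\label{linearize}
u^{q}\leq eM_0^{q-1}u\qquad\text{on }\ol{\O}\times[0,t_0].\ee

Next integrate (\ref{rep}) over $\G\times(0,t_0)$. The symmetry of $H$ and (\ref{mass}) yield
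\[\int_0^{t_0}\int_{\G}u\,dS\,dt\leq k(t_0)\Big(\int_{\O}u_0\,dx+\int_0^{t_0}\int_{\G}u^{q}\,dS\,dt\Big)=k(t_0)\,|\O|\,m(t_0).\]
By (\ref{mass}) and (\ref{linearize}), it follows that $m(t_0)-m_0\leq CYm(t_0)$. For small $c_0$ this is (\ref{layer mass}).

Let $X=\sup_{0<t\leq t_0}t^{N/2}\|u(\cdot,t)\|_\infty$, which is finite. Apply (\ref{shift}) from time $t/2$ to time $t$, and use (\ref{layer mass}) and (\ref{linearize}):
\[\|u(\cdot,t)\|_\infty\leq Ct^{-N/2}m_0+CY\,(t/2)^{-N/2}X.\]
So $X\leq Cm_0+CYX$, and $X\leq Cm_0$ for small $c_0$.

Now let $f=V[u^{q}](\cdot,t_0)$ and split its time integral at $t_0/2$. On the first half the kernel is bounded by $C$, and on the second half $u\leq Cm_0$. Hence
\[0\leq f\leq C\big(m(t_0)-m_0\big)+CM_0^{q-1}m_0\,k(t_0)\leq CYm_0.\]
Since $P_tu(\cdot,t_0)-m(t_0)=(P_{t+t_0}u_0-m_0)+(P_tf-\bar f)$, the estimate (\ref{layer osc}) follows from (\ref{linear}) and (\ref{decay}).
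\end{proof}

\section{The best lower bound for a given area}\label{S:shape}
In this section $\p\O$ is $C^{2}$. By Theorem \ref{T:main}, the task is to maximize $E$. Lemma \ref{L:green} below identifies the singularity of $G$ on the boundary with the function $g$ in (\ref{def g}), and this reduces the task to a rearrangement problem in $\m{R}^{N-1}$.

\begin{proof}[{\bf Proof of Theorem \ref{T:shape}}]
For fixed $q$ and $u_0$, (\ref{main}) gives, uniformly over $|\G|=\eps$,
\[\frac{(q-1)\eps}{|\O|}\,T^{*}=m_0^{1-q}-qE\ln\frac1\rho+O_{q,u_0}(\rho).\]
So it suffices to show that $E\leq(\sigma_N+o(1))\rho$ uniformly, with asymptotic equality for round patches.

For $A\subset\m{R}^{N-1}$ let $I(A)=\int_A\int_Ag(|\xi-\zeta|)\,d\xi\,d\zeta$. Let $\eps J(\eps)$ be the value of $I$ on a ball of volume $\eps\leq1$. Then
\[J(\eps)=\sigma_N\,\eps^{1/(N-1)}\quad(N\geq3),\qquad J(\eps)=\frac\eps\pi\Big(\ln\frac1\eps+\frac32\Big)\quad(N=2).\]
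In both cases $J$ is increasing on $(0,1]$ and $J(\eps)=(\sigma_N+o(1))\rho$. Since $g$ is nonnegative and nonincreasing, the Riesz rearrangement inequality \cite[Theorem 3.7]{LL01} says that balls maximize $I$ among sets of given volume. Therefore
\be\label{riesz}
I(A)\leq|A|\,J(\eps)\qquad\text{if }|A|\leq\eps\leq1.\ee

Fix $\nu\in(0,1)$. By Lemma \ref{L:green} and the smoothness of $\p\O$, there is $\delta\in(0,\nu)$ with two properties. First, $0<G(x,y)\leq(1+\nu)g(|x-y|)$ for boundary points with $0<|x-y|<2\delta$. Second, for each ball $B$ of radius $\delta$ meeting $\p\O$, the set $\p\O\cap B$ is a graph over a subset of a tangent plane, with area element at most $1+\nu$. Projection onto that plane increases neither distances nor areas. So (\ref{riesz}) gives
\[\int_{\G\cap B}\int_{\G\cap B}G\,dS\,dS\leq(1+\nu)^{3}J(\eps)\,|\G\cap B|.\]
Integrate this over all centres of $B$ in $\m{R}^{N}$ and divide by $|B|$. The right side becomes $(1+\nu)^{3}\eps J(\eps)$. On the left, the integrand is positive, and a pair with $|x-y|<\delta^{2}$ lies in $B$ for a set of centres of volume at least $(1-\delta)^{N}|B|$. For the pairs with $|x-y|\geq\delta^{2}$, (\ref{gauss}) and (\ref{gap}) give $|G|\leq C_\delta$. Thus
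\[E\leq(1+\nu)^{3}(1-\nu)^{-N}J(\eps)+C_\delta\,\eps.\]
Since $\eps=o(\rho)$ and $\nu$ is arbitrary, $E\leq(\sigma_N+o(1))\rho$.

Now let $\G$ be a round patch of radius $r$ and area $\eps$. Its projection onto the tangent plane at its centre lies between concentric balls of radii $(1-o(1))r$ and $r$. The projection changes distances and areas by factors $1+o(1)$. Lemma \ref{L:green} therefore gives $E=(1+o(1))J(\eps)$.
\end{proof}

The following fact is classical for smooth domains. We include a proof for $C^{2}$ boundaries.

\begin{lemma}\label{L:green}
As $|x-y|\to0$ with $x,y\in\p\O$ distinct, $G(x,y)/g(|x-y|)\to1$ uniformly.
\end{lemma}
\begin{proof}
Let $\Phi(x,t)=(4\pi t)^{-N/2}e^{-|x|^{2}/(4t)}$. For $f\in C_c^\infty(\O)$ and $x\in\p\O$, the boundary representation formula \cite[Corollary 3.9]{YZ16}, with zero flux, reads
\[P_tf(x)=2\int_{\O}\Phi(x-y,t)f(y)\,dy-2\int_0^t\int_{\p\O}\frac{\p\Phi(x-\xi,t-s)}{\p n(\xi)}\,P_sf(\xi)\,dS(\xi)\,ds.\]
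On a $C^{2}$ boundary, $|(x-\xi)\cdot n(\xi)|\leq C|x-\xi|^{2}$. So the normal derivative is bounded in absolute value by $C(t-s)^{-N/2}e^{-|x-\xi|^{2}/(8(t-s))}$. Since $f$ is arbitrary, (\ref{gauss}) gives, for $t\leq1$ and almost every $y\in\O$,
\[|H(x,y,t)-2\Phi(x-y,t)|\leq C\int_0^t\int_{\p\O}\frac{e^{-2cQ}\,dS(\xi)\,ds}{(t-s)^{N/2}s^{N/2}},\qquad Q=\frac{|x-\xi|^{2}}{t-s}+\frac{|\xi-y|^{2}}s.\]
We have $Q\geq|x-y|^{2}/t$, and $\int_{\p\O}e^{-cQ}\,dS(\xi)\leq C\min\{s,t-s\}^{(N-1)/2}$ by (\ref{surface}). Hence
\[|H(x,y,t)-2\Phi(x-y,t)|\leq Ct^{-(N-1)/2}e^{-c|x-y|^{2}/t}.\]
By continuity this holds for every $y\in\ol{\O}$. Let $d=|x-y|\to0$. The integral of the right side over $0<t<1$ is $O(1)$ if $N=2$, $O(\ln(1/d))$ if $N=3$, and $O(d^{3-N})$ if $N\geq4$. In each case it is $o(g(d))$. On the other hand, $\int_0^12\Phi(x-y,t)\,dt=g(d)+O(1)$. The remaining part of $G$ is bounded by (\ref{gap}).
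\end{proof}

\section{Estimates without the smallness condition}\label{S:range}
\subsection{Proof of Theorem \ref{T:q}}
When $q$ is close to $1$, the coefficient $u^{q-1}$ in the boundary condition varies slowly. We compare $u$ with solutions of linear Robin problems, by means of Lemma \ref{L:robin} below.

\begin{proof}[{\bf Proof of Theorem \ref{T:q}}]
Fix $1<\beta_0<\beta_1<\dots<\beta_L$. For $q$ near $1$ we have $M_0^{q-1}<\beta_0$. Let $t_j<T^{*}$ be the first time at which $M^{q-1}(t)=\beta_j$. Lemma \ref{L:robin}(1) on $[t_{j-1},t_j]$ gives
\[\ln(\beta_j/\beta_{j-1})\leq(q-1)\ln A_{\beta_j}+(q-1)\Lambda(\beta_j)(t_j-t_{j-1}).\]
Therefore
\[\liminf_{q\to1^{+}}\,(q-1)T^{*}\geq\sum_{j=1}^L\frac{\ln(\beta_j/\beta_{j-1})}{\Lambda(\beta_j)}.\]
This is a Riemann sum of the monotone function $1/\Lambda$ in the variable $\ln\beta$. Refining the partition, and then letting $\beta_0\to1$ and $\beta_L\to\infty$, gives the lower bound in (\ref{q limit}).

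For the upper bound, fix $0<\beta_0<\beta_1<\dots<\beta_L$ with $\beta_0<1$. For $q$ near $1$, the first part shows that $T^{*}>1$. Also $\mu(1)\geq\min P_1u_0$, which is positive and independent of $q$. So $\mu^{q-1}(1)\geq\beta_0$ for $q$ near $1$. Let $s_j$ be the first time in $[1,T^{*})$ at which $\mu^{q-1}\geq\beta_j$, with $s_j=T^{*}$ if there is none. Then $s_0=1$. For $s_{j-1}\leq t<s_j$, the monotonicity of $\mu$ and Lemma \ref{L:robin}(2) give
\[\beta_j>\mu^{q-1}(t)\geq A_{\beta_{j-1}}^{1-q}\,\beta_{j-1}\,e^{(q-1)\Lambda(\beta_{j-1})(t-s_{j-1})}.\]
In addition, $(q-1)(T^{*}-s_L)\leq1/(a\beta_L)$ by Lemma \ref{L:upper}. Hence
\[\limsup_{q\to1^{+}}\,(q-1)T^{*}\leq\sum_{j=1}^L\frac{\ln(\beta_j/\beta_{j-1})}{\Lambda(\beta_{j-1})}+\frac1{a\beta_L}.\]
The same limiting procedure completes the proof. The integral converges because $\Lambda(\beta)\geq a\beta$.
\end{proof}

\begin{lemma}\label{L:robin}
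For each $\beta>0$ there is $A_\beta\geq1$, independent of $q$ and $u_0$, such that the following hold for $0\leq s\leq t<T^{*}$.
\begin{itemize}
\item[(1)] If $u^{q-1}\leq\beta$ on $\ol{\O}\times[s,t]$, then $\max u(\cdot,t)\leq A_\beta\,e^{\Lambda(\beta)(t-s)}\max u(\cdot,s)$.
\item[(2)] If $u^{q-1}\geq\beta$ on $\ol{\O}\times[s,t]$, then $\mu(t)\geq A_\beta^{-1}e^{\Lambda(\beta)(t-s)}\mu(s)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(\beta)$. Since $H^{1}(\O)$ maps compactly into $L^{2}(\O)$ and $L^{2}(\p\O)$, the supremum in (\ref{def Lambda}) is attained at some $\varphi\geq0$. It satisfies
\[\int_{\O}(\nabla\varphi\cdot\nabla\chi+\Lambda\varphi\chi)\,dx=\beta\int_{\G}\varphi\chi\,dS,\qquad\forall\,\chi\in H^{1}(\O).\]
In a Lipschitz domain, weak solutions of a homogeneous Robin problem with bounded measurable coefficients of any sign are H\"older continuous up to the boundary \cite[Theorem 3.14]{Nit11}. So $\varphi\in C(\ol{\O})$. The choice $\chi=H(x,\cdot,t-s)$ gives
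\[\frac d{ds}\big(e^{\Lambda s}P_{t-s}\varphi(x)\big)=\beta e^{\Lambda s}\int_{\G}H(x,y,t-s)\varphi(y)\,dS(y),\qquad0<s<t.\]
Thus $W=e^{\Lambda t}\varphi$ solves $W=P_t\varphi+\beta V[W]$. In particular $\varphi\geq e^{-\Lambda}P_1\varphi>0$ on $\ol{\O}$. Put $A_\beta=\max\varphi/\min\varphi$.

By (\ref{shift}) we may assume $s=0$ in (1) and (2). In case (1), the function $f=u-(M_0/\min\varphi)W$ satisfies $f\leq\beta V[f]$. In case (2), the same is true of $f=(\mu(0)/\max\varphi)W-u$. In both cases Lemma \ref{L:exist}(1) gives $f\leq0$, and the claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{T:range}}
\begin{proof}[{\bf Proof of Theorem \ref{T:range}}]
Write $\beta=qM_0^{q-1}$.

(a) Let $M_j=(1+1/q)^{j}M_0$, and let $t_j$ be the first time at which $M(t)=M_j$. By (\ref{shift}),
\[\frac{M_j}{q+1}=M_j-M_{j-1}\leq M_j^{q}\,k(t_j-t_{j-1}).\]
Let $L=\lceil q/(q-1)\rceil\leq2q/(q-1)$. For $1\leq j\leq L$ we have $M_j^{q-1}\leq e^{2}M_0^{q-1}$, and so
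\[k(t_j-t_{j-1})\geq\frac1{2e^{2}\beta}>\frac1{15\beta}\geq k(t).\]
As $k$ is nondecreasing, $t_j-t_{j-1}\geq t$. Hence $T^{*}\geq Lt\geq\frac q{q-1}t$.

Now let $0\leq\alpha<\frac1{N-1}$ and $N_\alpha=\frac{1-(N-1)\alpha}2$. The minimum in (\ref{two bounds}) is at most $|\G|^{\alpha}t^{N_\alpha-1}$. Together with Lemma \ref{L:kernel}, this gives $k(t)\leq C_\alpha|\G|^{\alpha}\max\{t^{N_\alpha},t\}$ for all $t>0$. So we may take $t=\min\{X,X^{1/N_\alpha}\}$ with $X=(15C_\alpha\beta|\G|^{\alpha})^{-1}$, and (\ref{old convex}) follows.

(b) Choose $r_0<1/2$ such that $cd^{N-1}\leq|\p\O\cap B_d(x_0)|\leq Cd^{N-1}$ for all $x_0\in\p\O$ and $d\leq r_0$. By Lemma \ref{L:upper}, $T^{*}\leq q/((q-1)\Lambda(\beta))$, so we need a lower bound for $\Lambda(\beta)$. Let $x_0$ be the centre of the patch.

Suppose $N\geq3$. Then $\beta r\geq cY_1$. For $d\leq r$, the function $\varphi=(1-|x-x_0|/d)_{+}$ satisfies
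\[\int_{\G}\varphi^{2}\,dS\geq cd^{N-1},\qquad\int_{\O}|\nabla\varphi|^{2}\,dx\leq Cd^{N-2},\qquad\int_{\O}\varphi^{2}\,dx\leq Cd^{N}.\]
Take $d=C_2/\beta$ with $C_2\geq1$ large, and then $Y_1$ so large that $d\leq r$. This gives $\beta\geq1$ and $\Lambda(\beta)\geq c\beta^{2}$. Hence $T^{*}\leq Cq/((q-1)\beta^{2})$, which implies (\ref{collapse}). By (\ref{two bounds}), $k(t)\leq C\sqrt t$ for $t\leq1$. So part (a) applies with $t=c\beta^{-2}$ and gives the matching lower bound.

Suppose $N=2$. Then $\beta|\G|\ln(1/r)\geq cY_1\geq8\pi$ for large $Y_1$. The function
\[\varphi(x)=\min\bigg\{1,\ \frac{\ln_{+}(\sqrt r/|x-x_0|)}{\ln(1/\sqrt r)}\bigg\}\]
equals $1$ on $\G$. It satisfies $\int_{\O}|\nabla\varphi|^{2}\,dx\leq4\pi/\ln(1/r)\leq\beta|\G|/2$ and $\int_{\O}\varphi^{2}\,dx\leq\pi r$. Thus $\Lambda(\beta)\geq\beta|\G|/(2\pi r)\geq c\beta$, and (\ref{collapse}) follows.
\end{proof}

\appendix
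\section{Solvability and time shift of the representation formula}
For completeness we prove the standard properties of (\ref{rep}) used above. Apart from the facts on $H$ listed in Section \ref{S:pre}, only the limit $k(\delta)\to0$ as $\delta\to0^{+}$ is needed. It follows from (\ref{two bounds}).

\begin{lemma}\label{L:exist}
\begin{itemize}
\item[(1)] If $f\in C(\ol{\O}\times[0,T])$ and $f\leq\beta V[f]$ for some $\beta>0$, then $f\leq0$.
\item[(2)] Under (\ref{assumption}), equation (\ref{rep}) has a unique maximal solution, and $M(t)\to\infty$ as $t\nearrow T^{*}$ if $T^{*}<\infty$. For $T,t\geq0$ with $T+t<T^{*}$,
\be\label{shift}
u(x,T+t)=P_tu(\cdot,T)(x)+\int_0^t\int_{\G}H(x,y,t-s)\,u^{q}(y,T+s)\,dS(y)\,ds.\ee
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $f_{+}\leq\beta V[f_{+}]$. Choose $\delta$ with $\beta k(\delta)<1$. The supremum of $f_{+}$ for $t\leq\delta$ is at most $\beta k(\delta)$ times itself, so it is zero. The argument then repeats on $[\delta,2\delta]$, and so on.

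(2) Let $f$ be continuous. Deleting the times $s>t-\delta$ from $V[f]$ leaves a continuous function and causes an error of at most $k(\delta)\|f\|_\infty$. So $V[f]$ is continuous. If $q2^{q}M_0^{q-1}k(T)\leq1$, then $f\mapsto P_tu_0+V[f^{q}]$ is a contraction of $\{f\in C(\ol{\O}\times[0,T]):0\leq f\leq2M_0\}$ into itself. This gives local existence. Uniqueness follows by applying (1) to the absolute difference of two solutions.

Applying $P_t$ to (\ref{rep}) at time $T$ and using the semigroup law, we get
\[P_tu(\cdot,T)(x)=P_{T+t}u_0(x)+\int_0^T\int_{\G}H(x,y,T+t-s)\,u^{q}(y,s)\,dS(y)\,ds.\]
Hence (\ref{shift}) is equivalent to (\ref{rep}) at time $T+t$. In particular, a solution can be continued from time $T$ for a period that depends only on $q$, $k$ and an upper bound for $u(\cdot,T)$. So it cannot remain bounded up to a finite $T^{*}$.
\end{proof}

\end{document}
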